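\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\clip}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\val}{val}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}

\title{Scarf's algorithm beyond stable marriages:\\ every implementation is exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scarf's algorithm finds a fractional stable matching in any hypergraph. It leaves three things to its user: part of the ordinal matrix, the starting row, and the pivoting rule. For stable marriages, Faenza, He and Sethuraman showed that these can be chosen so that the algorithm runs in polynomial time. This paper proves that no choice works once an edge may contain three agents. First, it gives three-sided markets with $m$ edges, unit capacities and lists of length at most four on which every run takes $2^{\Omega(m)}$ pivots, although the stable solution is unique and can be written down in linear time. The bound is unconditional, and it holds even if the choices are made with knowledge of the solution. Second, it shows that computing the output of the algorithm is PSPACE-hard for every implementation. Both results apply to markets with couples. Third, it shows that with general capacities an exponential bound for all implementations holds already on interval matrices, whose polytopes are integral.
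\end{abstract}

\section{Introduction}

Scarf's lemma~\cite{scarf} is the main tool for proving that stable outcomes exist in markets beyond the reach of deferred acceptance~\cite{gs}. It gives a fractional stable matching in every hypergraph~\cite{af}, and it is the first step of several methods for matching with couples~\cite{bfi,nv}. Its proof is a pivoting algorithm, and the running time of this algorithm on matching problems is a basic question~\cite{bf}.

The question concerns a large family of algorithms. A market determines only part of the ordinal matrix that Scarf's algorithm takes as input. The user completes the matrix, picks a starting row, and breaks ties in degenerate pivots. Faenza, He and Sethuraman~\cite{fhs} made these choices so as to obtain polynomial convergence on stable marriages. Together with Chandrasekaran~\cite{cfhs}, they did the same for arborescence hypergraphs, and expressed the hope that further families would follow.

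Known hardness results do not tell us how far this approach can go. Finding a fractional stable matching is PPAD-complete~\cite{kintali}. So, if PPAD is hard, good choices cannot always be \emph{computed} efficiently. They might still always \emph{exist}. If they could be read off from a solution, then Scarf's algorithm would have a polynomial implementation on every class of markets that has a polynomial algorithm of any kind. The existence of good choices plays for Scarf's algorithm the role that the existence of short monotone paths plays for the simplex method.

This paper shows that good choices need not exist, already when edges have size three. Section~\ref{sec:scarf} introduces the algorithm, Section~\ref{sec:results} states the results, and Section~\ref{sec:related} discusses earlier work. Section~\ref{sec:overview} outlines the proofs, which are given in Sections~\ref{sec:review}--\ref{sec:market}.

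\subsection{Scarf's Lemma and Applications}\label{sec:scarf}

A \emph{preference system} consists of a hypergraph $(V,E)$, whose vertices we call \emph{agents}, a rational capacity $b_v>0$ for each agent $v$, and a strict order $\succ_v$ on the set $\delta(v)$ of edges containing $v$. A vector $x\in\R^E_{\ge0}$ is \emph{feasible} if $\sum_{e\in\delta(v)}x_e\le b_v$ for all $v$. A feasible $x$ \emph{dominates} the edge $e$ at $v\in e$ if
\[
\sum_{f\in\delta(v):\,f\succeq_v e}x_f=b_v .
\]
It is \emph{stable} if it dominates every edge at some agent.

Let $A=(I\,|\,A')$, where $A'$ is the agent--edge incidence matrix. The columns of $I$ are the \emph{slacks}, and we index them by the agents. A matrix $C=(c_{v,j})$ of the same shape as $A$ is \emph{consistent} if the entries of each row $v$ strictly increase in the following order:
\begin{enumerate}
\item the slack of $v$;
\item the edges containing $v$, from worst to best according to $\succ_v$;
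\item the other edges, in any order;
\item the other slacks, in any order.
\end{enumerate}
Matrices of this form are used in~\cite{af,fhs,cfhs}. For a set $D$ of $|V|$ columns, put $u_v=\min_{j\in D}c_{v,j}$. The set $D$ is an \emph{ordinal basis} if for every column $j$ there is a row $v$ with $c_{v,j}\le u_v$. A \emph{feasible basis} is a feasible basis of the system $Ay=b$, $y\ge0$. We identify its basic solution with the restriction $x\in\R^E$ of that solution to the edges.

\begin{theorem}[\cite{scarf,af}]\label{thm:scarf}
For every consistent $C$, some feasible basis is also an ordinal basis. The basic solution of any such basis is stable.
\end{theorem}

\paragraph{Scarf's algorithm.} Choose a \emph{starting row} $r$. Let $B_0$ be the set of slacks, and obtain $D_0$ from $B_0$ by replacing the slack $r$ with the edge that has the largest entry in row $r$ of $C$. Iteration $i\ge1$ has two steps.
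\begin{enumerate}
\item \emph{Cardinal pivot.} The column in $D_{i-1}\setminus B_{i-1}$ enters $B_{i-1}$ and some column leaves, giving a feasible basis $B_i$. If the slack $r$ leaves, the algorithm stops.
\item \emph{Ordinal pivot.} The column that left $B_{i-1}$ is removed from $D_{i-1}$ and replaced so as to give another ordinal basis $D_i$. If the slack $r$ enters, the algorithm stops.
\end{enumerate}
On stopping, $B_i$ is an ordinal basis, and the algorithm outputs its basic solution.

\paragraph{Runs.} A \emph{run} is any execution that stops, for any consistent matrix, any starting row, and any choice of leaving columns. We also allow the user to add an agent that lies in no edge and to start from its row. The choices need not be computable efficiently. They include all lexicographic rules and all sufficiently small perturbations of $b$. The \emph{last edge} of a run is the edge with the smallest entry in row $r$ of $C$.

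\paragraph{Three-sided markets and couples.} By a \emph{three-sided market} we mean a preference system with unit capacities whose agents form three classes, such that every edge has exactly one agent in each class and two edges share at most one agent. Such a system is also a market with couples. The first class consists of the couples, and the other two consist of the hospitals, each with one position, to which their first and second members apply. Since two edges share at most one agent, a hospital's order on its edges is an order on individual doctors.

\subsection{Our Contributions}\label{sec:results}

\paragraph{No Implementation Is Polynomial.} Our first result holds for all runs at once, and it uses no complexity assumption.

\begin{theorem}\label{thm:exp}
There are a constant $c>1$ and, for infinitely many $m$, a three-sided market with $m$ edges such that:
\begin{enumerate}
\item[(i)] every agent lies in at most four edges;
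\item[(ii)] there is exactly one stable point, and it can be computed in linear time;
\item[(iii)] every run of Scarf's algorithm has at least $c^m$ iterations.
\end{enumerate}
\end{theorem}

The market has only $2^{O(m)}$ pairs of bases, so the bound is optimal up to the value of $c$ for runs that do not repeat a pair.

\paragraph{Every Implementation Is PSPACE-hard.} One might still hope to predict the output of a run without performing its pivots. In the problem \textsc{Other End of the Line}, we are given Boolean circuits $S,P:\{0,1\}^p\to\{0,1\}^p$. They define a digraph with an arc $y\to y'$ whenever $y\ne y'$, $S(y)=y'$ and $P(y')=y$. The vertex $0^p$ has an outgoing arc and no incoming arc, and the task is to compute the last vertex of the path that starts at $0^p$. This problem is PSPACE-hard~\cite{pap,gps}.

\begin{theorem}\label{thm:pspace}
An instance of \textsc{Other End of the Line} can be transformed in polynomial time into a three-sided market such that:
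\begin{enumerate}
\item[(i)] every agent lies in at most four edges;
\item[(ii)] a stable point can be computed in polynomial time;
\item[(iii)] the answer to the instance can be computed in polynomial time from the output and the last edge of any run.
\end{enumerate}
\end{theorem}

Thus, for every polynomial-time rule that selects a consistent matrix and a starting row, it is PSPACE-hard to find any point that some pivoting rule would output. The lexicographic run can be simulated in polynomial space, so this is the exact complexity of the task.

\paragraph{Integrality Does Not Help.} The positive results of~\cite{fhs,cfhs} concern totally unimodular matrices. With general capacities, the lower bound holds on one of the simplest classes of such matrices.

\begin{theorem}\label{thm:interval}
For every $N\ge2$ there is a preference system with $4N+2$ edges and integer capacities of $O(N)$ bits such that the ones in each row of $A'$ are consecutive, and every run of Scarf's algorithm has at least $2^{N-1}-2$ iterations.
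\end{theorem}

The proofs use very little about the algorithm. They apply to any method that inserts edges or agents one at a time and restores stability along a polygonal path (Remark~\ref{rem:incremental}).

\subsection{Related Literature}\label{sec:related}

The PPAD-completeness of fractional stable matching~\cite{kintali} persists for small edges and degrees~\cite{ik,csaji22}. Cs\'aji~\cite{csaji26} recently proved it for unimodular hypergraphs, and for network hypergraphs with capacities. Network hypergraphs with unit capacities admit a polynomial algorithm~\cite{ck}. The hardness results rule out efficiently computable implementations of Scarf's algorithm, under a complexity assumption. They do not bound the length of the shortest run, and they say nothing about markets that are easy to solve, as ours are. Exponentially long paths for Scarf's algorithm were known for a fixed input, see~\cite{es} and the discussion in~\cite{fhs}. To the best of our knowledge, no lower bound was known that holds for all consistent matrices of a market.

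The closest results concern the Lemke--Howson algorithm. Savani and von Stengel~\cite{svs} found games on which it is exponential for every initial label. Goldberg, Papadimitriou and Savani~\cite{gps} proved that computing any of its possible outputs is PSPACE-complete. There the user has linearly many choices. Here the user can fix the order in which all edges are introduced. We borrow from~\cite{gps} the device of using two copies of a construction, so that the user's choice can spoil only one. The additional requirement in our setting is that each copy must detect the absence of \emph{any single edge} of the other.

Some further ingredients are classical. Preference systems were used to simulate arithmetic gates in~\cite{kintali}. Repeated folding is a standard source of exponentially many breakpoints, as in parametric linear programming~\cite{murty}. Detecting a fault by duplicating a gate is common in hardware design, and our way of handing data from one register to another comes from reversible computation~\cite{bennett,yk}.

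\section{Technical Overview}\label{sec:overview}

\subsection{The Last Edge}

Row $r$ of $C$ orders the edges, and Scarf's algorithm in effect introduces them in that order, possibly with backtracking. We ignore everything except the final part of a run. There, all edges other than the last edge $\ell$ are dominated, and $x_\ell$ moves from $0$ to its final value. We call this part a \emph{repair path} for $\ell$. It is enough to find a market in which, for every $\ell$, all repair paths are long.

The usual constructions do not have this property. An edge outside the support of the solution can be postponed until it is irrelevant, and the edges of an acyclic circuit can be introduced in topological order. We need every edge to be used in every solution, and every edge to be expensive when it comes last.

\subsection{Two Machines That Watch Each Other}

The market consists of two identical \emph{machines}. Each simulates a circuit that has a time parameter $\tau\in[0,1]$, and each has \emph{alarm} edges, from which the other machine reads its time. If all edges of a machine are dominated, its alarms take their nominal values and the other machine has $\tau=1$. If one edge of the machine is missing, an alarm deviates and the other machine has $\tau=0$.

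Whichever edge comes last, it lies in only one machine. The repair path then moves the other, intact machine continuously from $\tau=0$ to $\tau=1$. If the circuit oscillates $2^N$ times on the way, the path has at least $2^N$ segments. Section~\ref{sec:interval} carries this out in a short example, using large edges and capacities. Section~\ref{sec:market} does it for arbitrary circuits, with unit capacities and edges of size three.

\subsection{Computing Along the Path}

For Theorem~\ref{thm:pspace}, the circuit has feedback and has many solutions at each time. We arrange that one curve of solutions is isolated from all the others and performs an exponentially long reversible computation. At $\tau=0$ the only solution lies on this curve. A continuous path cannot leave it, so the path ends at the result of the computation.

\section{Review of Scarf's Algorithm and Repair Paths}\label{sec:review}

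We need only the following invariant of the algorithm. In every iteration $i$, the set $D_{i-1}$ is an ordinal basis, the sets $B_{i-1}$ and $B_i$ are feasible bases, and
\begin{equation}\label{eq:invariant}
r\notin D_{i-1},\qquad B_{i-1}\cup B_i\subseteq D_{i-1}\cup\{r\}.
\end{equation}

\begin{definition}
For an edge $\ell$, let $S_\ell$ be the set of feasible points that dominate every edge other than $\ell$. A \emph{repair path} for $\ell$ is a polygonal path in $S_\ell$ from a point with $x_\ell=0$ to a stable point.
\end{definition}

\begin{lemma}\label{lem:run}
Consider a run with $I$ iterations and last edge $\ell$. If its output has $x_\ell>0$, then the output is the end of a repair path for $\ell$ with at most $I$ segments.
\end{lemma}

\begin{proof}
Let $x^i$ be the basic solution of $B_i$, so that $x^0=0$. Let $i_0$ be the last index with $x^{i_0}_\ell=0$. Fix $i>i_0$ and put $D=D_{i-1}$. We show that the segment $[x^{i-1},x^i]$ lies in $S_\ell$.

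Since $x^i_\ell>0$, we have $\ell\in D$ by~\eqref{eq:invariant}. As $r\notin D$, it follows that $u_r=c_{r,\ell}$. Let $e\ne\ell$ be an edge. There is a row $v$ with $c_{v,e}\le u_v$, and $v\ne r$ because $c_{r,e}>c_{r,\ell}$. The basis $B_{i-1}$ has a column with a nonzero entry in row $v$ of $A$. This column is not the slack $r$, so it lies in $D$, and its entry in row $v$ of $C$ is at least $c_{v,e}$. By consistency, $v\in e$.

The inequality $c_{v,e}\le u_v$ also shows that $D$ contains neither the slack of $v$ nor an edge that $v$ ranks below $e$. Along the segment, only variables in $D\cup\{r\}$ are nonzero. Hence the capacity of $v$ is filled by edges $f\succeq_v e$, and $e$ is dominated at $v$.

Finally, $x^I$ is stable by Theorem~\ref{thm:scarf}.
\end{proof}

\begin{remark}\label{rem:incremental}
Other methods end with a repair path too. Suppose that a method inserts edges one at a time, in any order and possibly with deletions, and after each insertion follows a polygonal path on which all other present edges are dominated. Its final insertion is a repair path by definition.

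Suppose instead that a method inserts agents, in the spirit of~\cite{rv,th}. In the final stage it moves the capacity of an agent $v$ continuously from $0$ to $b_v$ and keeps $x$ stable. Let $\ell$ be the worst edge of $v$. While $x_\ell>0$, no other edge is dominated at $v$, so $x\in S_\ell$. The set $S_\ell$ is closed, and in our instances all stable points have $x_\ell>0$. So the part of the path after the last time with $x_\ell=0$ is a repair path.
\end{remark}

We say that an edge \emph{owns} an agent $v$ if it is the worst edge of $v$. The \emph{residual} of $v$ is $b_v$ minus the total value of the other edges of $v$. Two observations will be used repeatedly.

\begin{observation}\label{obs:own}
A feasible $x$ dominates $e$ at an agent owned by $e$ if and only if $x_e$ equals the minimum of the residuals of the agents owned by $e$.
\end{observation}

\begin{observation}\label{obs:zigzag}
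If an affine function takes two distinct values alternately at $k+1$ successive points of a polygonal path, then the path has at least $k$ segments.
\end{observation}

The second holds because the function must alternately increase and decrease $k$ times, and it is monotone on each segment.

\section{An Exponential Lower Bound on Interval Matrices}\label{sec:interval}

Fix $N\ge2$, and put $R=2^{N+1}$ and $\Lambda=(4N+2)R$. A \emph{ladder} is a sequence of $2N+1$ edges
\[
P_N,\dots,P_1,\ Z,\ Q_1,\dots,Q_N,
\]
and we write $P_0=Q_0=Z$. Place two ladders side by side. Each edge $e$ owns two agents. One has $e$ as its only edge. The other has as its edges an interval $I_e\ni e$, and it ranks the edges of $I_e\setminus\{e\}$ arbitrarily.

An agent with $k$ edges and \emph{bound} $\beta$ receives the capacity $k\Lambda+\beta$. In the variables $d_e=x_e-\Lambda$, its constraint says that the sum of the $d_e$ over its edges is at most $\beta$. The intervals and bounds are as follows.
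\[
\begin{array}{c|c|c|c}
e & \text{bound of }\{e\} & I_e & \text{bound of }I_e\\ \hline
P_k & 2^{N-k} & P_k,\dots,Q_{k-1} & 2^{N-k}\\
Q_k & 2^{N-k} & P_{k-1},\dots,Q_k & 2^{N-k}\\
Z\text{ of the left ladder} & R & Z\text{ and all edges to its right} & 0\\
Z\text{ of the right ladder} & R & Z\text{ and all edges to its left} & 0
\end{array}
\]

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
Every feasible point has $d_e\le R$ for all $e$. So $k-1\le 4N+1$ edges have total value at most $(k-1)(\Lambda+R)<k\Lambda$. Hence an edge can be dominated only at an agent that it owns.

Consider a ladder in which all $P_k$ and $Q_k$ are dominated. Let $z=d_Z$, and let $s_k$ be the sum of the $d_e$ over $P_k,\dots,Q_k$, so that $s_0=z$. By Observation~\ref{obs:own},
\[
d_{P_k}=d_{Q_k}=2^{N-k}-\max\{0,s_{k-1}\},\qquad\text{and hence}\qquad s_k=2^{N-k+1}-|s_{k-1}|.
\]
Thus $s_N=\varphi(z)$ for a function $\varphi\le2$. For $|z|\le R$ and $k\ge2$, induction gives $s_k=\dist(z,2^{N-k+3}\Z)-2^{N-k+1}$. In particular,
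\begin{equation}\label{eq:phi}
\varphi(z)=\dist(z,8\Z)-2\qquad\text{for }|z|\le R .
\end{equation}

Let $x$ be stable, and let $z,z'$ be the values of $d_Z$ in the two ladders, in either order. The interval constraint of the first of these edges reads
\begin{equation}\label{eq:cross}
\tfrac12\bigl(z+\varphi(z)\bigr)+\varphi(z')\le0 .
\end{equation}
Either $z=R$ or~\eqref{eq:cross} is tight. Since $\varphi\le2$, we get $z\ge-6$ in both cases, and likewise $z'\ge-6$. So~\eqref{eq:phi} applies to both, and~\eqref{eq:cross} gives $z\le6$. By symmetry, $z'\le6$.

Now let $x\in S_\ell$ have $x_\ell=0$, and let $Z$ be the middle edge of the ladder that does not contain $\ell$. The interval $I_Z$ contains $\ell$, so its sum is at most $-\Lambda+(4N+1)R<0$. Hence $Z$ is dominated at its other agent, and $d_Z=R>6$. In particular, $x$ is not stable. So every stable point has $x_\ell>0$, and Lemma~\ref{lem:run} applies to every run.

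Along a repair path for $\ell$, the value $d_Z$ moves from $R$ to at most $6$, so it passes through $R,R-4,\dots,8$. At these points the sum of the $d_e$ over the ladder of $Z$ alternates between $-2$ and $2$, by~\eqref{eq:phi}. By Observation~\ref{obs:zigzag}, the path has at least $(R-8)/4=2^{N-1}-2$ segments.
\end{proof}

The instance itself is trivial to solve: taking $z=z'=-3$ and using the formulas above gives an integral stable point.

\section{Circuits That Compute Along a Path}\label{sec:circuits}

A \emph{circuit} is a collection of gates with values in $[0,1]$. Each gate is an input, the constant $1$, a negation $1-t$ of a gate, or a truncated sum $\min\{1,t+t'\}$ of two gates. Cycles are allowed. A \emph{solution} is an assignment of values to all gates, including the inputs, that satisfies these equations.

Write $\clip{t}=\max\{0,\min\{1,t\}\}$. By McNaughton's theorem~\cite{mcn}, every continuous piecewise linear function $[0,1]^k\to[0,1]$ with finitely many pieces and integer coefficients is computed by an acyclic circuit. We apply this only to a fixed finite list of functions, so each application costs $O(1)$ gates. One of them is the tent map $\Delta(t)=\min\{2t,2-2t\}$. Its iterates are
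\begin{equation}\label{eq:tent}
\Delta^k(t)=\dist(2^kt,2\Z).
\end{equation}

\begin{lemma}\label{lem:compute}
Suppose we are given Boolean circuits for a permutation $f$ of $\{0,1\}^q$ and for its inverse, a vector $y_0\in\{0,1\}^q$, and an integer $N\ge1$ in unary. We can construct in polynomial time a circuit with one input $\tau$ and a vector $Y$ of $q$ gates such that:
\begin{enumerate}
\item[(i)] every continuous path of solutions that starts with $\tau=0$ and ends with $\tau=1$ ends with $Y=f^{2^N}(y_0)$;
\item[(ii)] a solution with $\tau=1$ can be computed in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\theta=2^{N+2}\tau$. We first build five control signals:
\[
\gamma_k=\clip{2-2\dist(\theta-k,4\Z)}\quad(k=0,1,2,3),\qquad \iota=\clip{2-\theta}.
\]
The equation $h=\clip{h'-h}$ has the unique solution $h=h'/2$. So $N+2$ such loops produce the constant $\varepsilon=2^{-N-2}$. By~\eqref{eq:tent},
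\[
\dist(\theta,4\Z)=2\Delta^{N+1}(\tau),\qquad \dist(\theta-1,4\Z)=2\Delta^{N+1}(|\tau-\varepsilon|).
\]
Also $\dist(t-2,4\Z)=2-\dist(t,4\Z)$ for all $t$. This yields all the $\gamma_k$. Doubling $\tau$ a total of $N+1$ times with truncation gives $\clip{\theta/2}$, and hence $\iota$. All these gates are determined by $\tau$. For an integer $j$ and $\theta\in[j,j+1]$, only $\gamma_j$ and $\gamma_{j+1}$ can be nonzero (indices modulo $4$), and at least one of them equals $1$. At $\theta=j$ only $\gamma_j$ is nonzero.

Replace \textsc{and}, \textsc{or} and \textsc{not} by $\min$, $\max$ and $1-t$ in the given Boolean circuits. This gives extensions $F$ and $G$ of $f$ and $f^{-1}$ to $[0,1]^q$ that are $1$-Lipschitz in the maximum norm. The circuit has two vectors of gates $Y,Z\in[0,1]^q$. Define four \emph{modes}
\[
\Phi_0=(Z^*,Z^*),\qquad \Phi_1=(Y,Y),\qquad \Phi_2=(Y,F(Y)),\qquad \Phi_3=(G(Z),Z),
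\]
where $Z^*=\max\{\min\{\iota,y_0\},\min\{1-\iota,Z\}\}$. Here and below, operations on vectors act coordinatewise. So $Z^*=y_0$ for $\theta\le1$, and $Z^*=Z$ for $\theta\ge2$. We close the circuit with the equation
\begin{equation}\label{eq:state}
(Y,Z)=\sigma\Bigl(\max_{0\le k\le3}\min\{\gamma_k,\Phi_k\}\Bigr),\qquad\text{where }\sigma(t)=\clip{3t-1}.
\end{equation}
At $\tau=1$, the choice $Y=Z=0$ satisfies~\eqref{eq:state}. This proves (ii).

For (i), put $y_t=f^t(y_0)$. Define a curve $\Gamma(\theta)$ as follows, for $0\le t<2^N$:
\[
\Gamma(\theta)=
\begin{cases}
(y_t,\ y_t) & \text{on }[4t,4t+1],\\
\bigl(y_t,\ \sigma(\max\{\min\{\gamma_1,y_t\},\min\{\gamma_2,y_{t+1}\}\})\bigr) & \text{on }[4t+1,4t+2],\\
(y_t,\ y_{t+1}) & \text{on }[4t+2,4t+3],\\
\bigl(\sigma(\max\{\min\{\gamma_3,y_t\},\min\{\gamma_0,y_{t+1}\}\}),\ y_{t+1}\bigr) & \text{on }[4t+3,4t+4].
\end{cases}
\]
The formulas agree at the endpoints, so $\Gamma$ is continuous.

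We claim that a solution of~\eqref{eq:state} within distance $1/3$ of $\Gamma(\theta)$, in the maximum norm, equals $\Gamma(\theta)$. Suppose that in some coordinate both active modes are within $1/3$ of the same bit. One of the two controls equals $1$, so the maximum in~\eqref{eq:state} is also within $1/3$ of that bit, and $\sigma$ returns the bit exactly. On the first and third intervals, this applies to all coordinates of $Y$ and $Z$. On the second interval it applies to $Y$ and gives $Y=y_t$. Then~\eqref{eq:state} gives the stated value of $Z$. On the fourth interval it applies to $Z$ and gives $Z=y_{t+1}$, which determines $Y$ in the same way. The claim follows.

At $\theta=0$, equation~\eqref{eq:state} forces $(Y,Z)=(y_0,y_0)=\Gamma(0)$. Along a continuous path of solutions, the set of moments at which $(Y,Z)=\Gamma(\theta)$ is closed. By the claim it is also open. So a path that starts with $\tau=0$ stays on $\Gamma$, and at $\tau=1$ it has $Y=y_{2^N}$.
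\end{proof}

\section{Lower Bounds in Three-Sided Markets}\label{sec:market}

Theorems~\ref{thm:exp} and~\ref{thm:pspace} both follow from the next proposition.

\begin{proposition}\label{prop:embed}
Let $\K$ be a circuit with one input $\tau$. We can construct in polynomial time a three-sided market with $O(|\K|)$ edges, in which every agent lies in at most four edges, together with a partition $E=E_1\cup E_2$ and affine maps $\val_1,\val_2$ from $\R^E$ to assignments of values to the gates of $\K$, such that for $\mu=1,2$:
\begin{enumerate}
\item[(a)] If $x$ is feasible and dominates all edges of $E_\mu$, then $\val_\mu(x)$ is a solution of $\K$.
\item[(b)] The map $x\mapsto(\val_1(x),\val_2(x))$ is a bijection from the stable points to the pairs of solutions of $\K$ with $\tau=1$. Its inverse can be evaluated with $O(|\K|)$ arithmetic operations.
\item[(c)] If $\ell\notin E_\mu$, $x\in S_\ell$ and $x_\ell=0$, then $\tau=0$ in $\val_\mu(x)$.
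\end{enumerate}
\end{proposition}

To avoid fractions, we give all agents capacity $16$. Dividing by $16$ then yields unit capacities. In this section we use the same symbol for an edge and for its value under $x$.

\subsection{From Gates to Nodes}

Add to $\K$ two inputs $\xi,\xi'$, and replace the input $\tau$ by an acyclic circuit that computes
\[
\tau=1-\clip{2^{30}(|2\xi-1|+|2\xi'-1|)}.
\]
We rewrite the result as a \emph{network} of nodes $g=1,\dots,n$ with real values $s_g$. Two nodes are \emph{ports}. Their values are $\min\{1,12-\alpha\}$ and $\min\{1,12-\alpha'\}$, where $\alpha$ and $\alpha'$ are external numbers. Every other node $g$ has a list of at most two input nodes, with repetition allowed, and satisfies
\begin{equation}\label{eq:node}
s_g=\min\Bigl\{1,\ 1-\sum_{h\text{ input of }g}s_h\Bigr\}.
\end{equation}
All values are at most $1$, so a node with one input has its value in $[0,1]$. The constant $1$ becomes a node without inputs. A negation becomes a node with one input. A truncated sum becomes a node with two inputs followed by a node with one input. The inputs $\xi,\xi'$ become nodes that read one port each, so $\xi=\clip{\alpha-11}$ and $\xi'=\clip{\alpha'-11}$.

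For given $\alpha,\alpha'$, the solutions of the network correspond bijectively to the solutions of $\K$ with the resulting value of $\tau$. Moreover,
\begin{equation}\label{eq:time}
\tau=1\ \text{ if }\alpha=\alpha'=\tfrac{23}{2},\qquad
\tau=0\ \text{ if }\max\bigl\{|\alpha-\tfrac{23}2|,|\alpha'-\tfrac{23}2|\bigr\}\ge2^{-30}.
\end{equation}

\subsection{The Two Machines}

The sets $E_1$ and $E_2$ are the edges of two identical machines. Each machine has two \emph{alarm edges}, $\alpha$ and $\alpha'$, which feed the ports of the other machine.

We describe a machine by listing its agents. The notation $(e_1,\dots,e_k\succ e\,;\,\beta)$ denotes an agent that ranks $e_1,\dots,e_k,e$ in this order and has \emph{effective capacity} $\beta\le16$. If $\beta<16$, the agent has one more edge, which it ranks first and whose intended value is $16-\beta$. These extra edges are supplied by the \emph{ruler}, which is built in Section~\ref{sec:ruler} and also provides $\alpha'$.

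\paragraph{Wires.} Each node $g$ has a \emph{wire} of edges $w_{g,0},w_{g,1},\dots,w_{g,L_g}$, joined by the \emph{link agents}
\[
(w_{g,i-1}\succ w_{g,i}\,;\,6),\qquad 1\le i\le L_g .
\]
The length $L_g$ is a positive multiple of $4$, and we write $\bar w_g=w_{g,L_g}$. The edges at positions $4,8,\dots,L_g-4$ are the \emph{taps} of the wire. Each node also has a \emph{twin edge} $t_g$.

\paragraph{Nodes.} Each of the edges $e\in\{w_{g,0},t_g\}$ owns a \emph{cap agent} $(e\,;\,5)$ and a \emph{gate agent}. If $g$ is a port, the gate agent consists of the corresponding alarm edge of the other machine followed by $e$, and has effective capacity $16$. If $g$ is a node with $d$ inputs, the gate agent consists of one tap from the wire of each input followed by $e$, and has effective capacity $5+4d$.

We choose the lengths $L_g$ so that each tap is used exactly once. For each occurrence of an input, \emph{the tap used by $t_g$ comes later on the wire than the tap used by $w_{g,0}$}.

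\paragraph{The comparator.} There are edges $a_0,\dots,a_{2n+1}$ and $\alpha$, and the agents
\begin{gather*}
(a_0\,;\,8),\qquad (a_{2n}\succ a_{2n+1}\,;\,\tfrac{25}2),\qquad (a_{2n+1}\succ\alpha\,;\,16),\\
(a_{2g-2},\,t_g\succ a_{2g-1}\,;\,16),\qquad (a_{2g-1},\,\bar w_g\succ a_{2g}\,;\,16)\qquad\text{for }1\le g\le n .
\end{gather*}
In addition, each of $a_1,\dots,a_{2n}$ owns a cap agent $(a_j\,;\,9)$.

\medskip
The map $\val_\mu$ assigns to a gate of $\K$ the value $w_{g,0}-4$, where $g$ is the node of machine $\mu$ that represents the gate.

\subsection{The Ruler}\label{sec:ruler}

The ruler is a sequence of blocks. Each block has an output edge $q$, and its input edge $p$ is the output of the previous block. All its agents have capacity $16$. There are three kinds of block; the last two have internal edges $e$ and $f$.
\[
\begin{array}{l|l|l}
\text{block} & \text{agents} & \text{intended output}\\ \hline
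\text{flip} & p\succ q & 16-p\\
\text{halving} & q\succ e,\quad e\succ f,\quad p\succ f\succ q & (16-p)/2\\
\text{doubling} & p\succ e,\quad e\succ f,\quad p\succ f\succ q & \max\{0,16-2p\}
\end{array}
\]
The first block is a halving block without input, which we treat as $p=0$. Its intended output is $8$.

Every multiple of $1/2$ in $(0,16)$ can be reached from $8$ by flips and at most four halvings. Indeed, a value $c<8$ is the halving of $16-2c$, and a value $c>8$ is the flip of $16-c$. We can also return to $8$, because a flip undoes a flip and a doubling undoes a halving.

In this way we let the ruler visit the six values $16-\beta$ for $\beta\in\{5,6,8,9,\frac{25}2,13\}$, and end at $\frac{23}{2}$. At each of the six values we insert enough pairs of flips to lend a separate edge to every agent with effective capacity $\beta$. A lent edge is the output of a flip and the input of a flip. The final edge is the output of a flip, and it is the alarm edge $\alpha'$. We insert further pairs of flips so that halving blocks, doubling blocks, lent edges and $\alpha'$ are separated from one another by at least four flips.

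We call the intended values of the ruler edges \emph{nominal}. They all lie in $[\frac12,\frac{31}2]$. At most $28$ halving blocks follow the first one.

\begin{lemma}\label{lem:ruler}
Let $x$ be feasible.
\begin{enumerate}
\item[(i)] If $x$ dominates all edges of a ruler, they have their nominal values.
\item[(ii)] If $x$ dominates all edges of a ruler except possibly one, and that edge has value $0$, then $|\alpha'-\frac{23}2|\ge2^{-30}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A ruler edge is ranked first at all agents outside its own block. If an edge is dominated at an agent that ranks it first, then it has value $16$, and so it is dominated at all its agents. Hence we may ignore the agents at which an edge is ranked first.

Suppose that all edges of a block are dominated, and let $p\in[0,16]$ be arbitrary. In a flip, $q=16-p$. In a doubling block, $e=16-p$, $f=\min\{16-e,16-p\}$ and $q=16-p-f=\max\{0,16-2p\}$. In a halving block, $e=16-q$ and $p+f+q=16$. Either $e+f=16$, which gives $f=q$, or $p+f=16$. In the second case $q=0$ and $e=16$, so feasibility gives $f=0=q$. In both cases $q=(16-p)/2$. This proves (i).

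For (ii), consider the block of the exceptional edge. Its input is nominal. If the exceptional edge is $q$, the output is $0$. If it is $f$, the output is $16-p$. If it is $e$, then $f=16-p$ and the output is $0$. In all cases the output differs from its nominal value by at least $1/2$.

Suppose that the input of a later block differs from its nominal value by at least $\eta$, where $\eta\le1/2$. Then its output differs by at least $\eta/2$ for a halving block, and by at least $\eta$ for the other two kinds. For a doubling block, this uses that the nominal output is at least $1/2$. So $\alpha'$ differs from $\frac{23}2$ by at least $2^{-29}$.
\end{proof}

\subsection{Detecting a Missing Edge}

\begin{lemma}\label{lem:equations}
Let $x$ be feasible, and suppose that the ruler of a machine has its nominal values. Then every other edge of the machine that is dominated equals the minimum of the residuals of the agents it owns.
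\end{lemma}

\begin{proof}
We may remove the lent edges and use the effective capacities. By Observation~\ref{obs:own}, it suffices to treat an edge that is dominated at an agent it does not own. Such an agent is filled by edges other than its owner.

Wire edges are at most $6$, twin edges are at most $5$, the edges $a_0,\dots,a_{2n}$ are at most $9$, and $a_{2n+1}\le\frac{25}2$. So no comparator agent is filled in this way. Neither is the gate agent of a node with $d\le 2$ inputs, since $6d<5+4d$.

Two cases remain. A wire edge $w_{g,i}$ may fill the next link agent. Then $w_{g,i}=6$, so $i\ge1$, and it also fills the link agent that it owns. The edge $\alpha$ may fill a gate agent of a port of the other machine. Then $\alpha=16$, and it also fills the agent that it owns.
\end{proof}

Put $d_g=t_g-\bar w_g$. If $a_{2g-1}$ and $a_{2g}$ are dominated and the ruler is nominal, Lemma~\ref{lem:equations} gives
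\[
a_{2g-1}=\min\{9,16-a_{2g-2}-t_g\},\qquad a_{2g}=\min\{9,16-a_{2g-1}-\bar w_g\}.
\]
Hence
\begin{equation}\label{eq:chain}
a_{2g}=\min\bigl\{9,\ \max\{7-\bar w_g,\ a_{2g-2}+d_g\}\bigr\},
\end{equation}
and in particular
\begin{equation}\label{eq:bounds}
\min\{9,\,a_{2g-2}+d_g\}\le a_{2g}\le\max\{7,\,a_{2g-2}+d_g\}.
\end{equation}
If $a_{2n+1}$ and $\alpha$ are dominated, then $\alpha=a_{2n}+\frac72$.

\begin{lemma}\label{lem:intact}
Let $x$ be feasible and dominate all edges of a machine. Then the values $s_g=w_{g,0}-4$ solve the network, with the alarm edges of the other machine as external numbers. Both alarm edges of the machine itself have value $\frac{23}2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ruler}, the ruler is nominal and $\alpha'=\frac{23}2$. By Lemma~\ref{lem:equations}, $w_{g,i}=6-w_{g,i-1}$. So all edges at even positions of a wire, including the taps and $\bar w_g$, equal $w_{g,0}$. For a node with $d$ inputs we get
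\[
w_{g,0}=t_g=\min\Bigl\{5,\ 5+4d-\sum_{h}w_{h,0}\Bigr\},
\]
which is~\eqref{eq:node}. For a port whose alarm edge has value $y$, we get $w_{g,0}=t_g=\min\{5,16-y\}$, as required. Thus all $d_g$ vanish. Since $a_0=8$, equation~\eqref{eq:chain} gives $a_{2g}=8$ for all $g$, and so $\alpha=\frac{23}2$.
\end{proof}

\begin{lemma}\label{lem:fault}
Let $x\in S_\ell$ and $x_\ell=0$. Then some alarm edge of the machine containing $\ell$ differs from $\frac{23}2$ by at least $2^{-30}$.
\end{lemma}

\begin{proof}
If $\ell$ is in the ruler, apply Lemma~\ref{lem:ruler}(ii). Otherwise the ruler is nominal, and Lemma~\ref{lem:equations} applies to all other edges of the machine except $\ell$. We show that $|\alpha-\frac{23}2|\ge1$.

Let $v_g$ be the minimum of the residuals of the two agents owned by $w_{g,0}$. We have $1\le v_g\le5$. For a node with $d\le 2$ inputs, this holds because $5+4d-6d\ge1$. For a port, $v_g=\frac92$, by Lemma~\ref{lem:intact} applied to the other machine. On a wire $g$ that does not contain $\ell$, all edges at even positions equal $v_g$.

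\smallskip
\emph{Case 1: $\ell=w_{h,i}$ with $i$ even.} On the wire of $h$, the edges at even positions equal $v_h$ before position $i$, and equal $0$ from position $i$ on. So on every wire, a later tap is at most an earlier tap. By the placement of the taps, $t_g\ge v_g$ for all $g$. Hence $d_g\ge0$ for all $g$, and $d_h\ge v_h\ge1$. Since $a_0=8$, the lower bound in~\eqref{eq:bounds} gives $a_{2n}=9$.

\smallskip
\emph{Case 2: $\ell=w_{h,i}$ with $i$ odd.} Now the edges at even positions equal $v_h$ before position $i$, and equal $6$ after it. So later taps are at least earlier taps, and $t_g\le v_g$ for all $g$. Hence $d_g\le0$ for all $g$, and $d_h\le v_h-6\le-1$. The upper bound in~\eqref{eq:bounds} gives $a_{2n}\le7$.

\smallskip
\emph{Case 3: $\ell=t_h$.} Then $d_h=-v_h\le-1$ and all other $d_g$ vanish. Again $a_{2n}\le7$.

\smallskip
\emph{Case 4: $\ell=a_j$ with $j\le2n$.} All $d_g$ vanish. If $j$ is even, then $a_j=0$, and~\eqref{eq:bounds} gives $a_{2n}\le7$. If $j=2g-1$, then $a_{2g}=\min\{9,16-\bar w_g\}=9$, and~\eqref{eq:bounds} gives $a_{2n}=9$.

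\smallskip
In these four cases $|\alpha-\frac{23}2|=|a_{2n}-8|\ge1$. Finally, if $\ell=a_{2n+1}$ then $\alpha=16$, and if $\ell=\alpha$ then $\alpha=0$.
\end{proof}

\subsection{The Three Sides}

\begin{proof}[Proof of Proposition~\ref{prop:embed}]
Part (a) follows from Lemma~\ref{lem:intact}. Part (c) follows from Lemmas~\ref{lem:intact} and~\ref{lem:fault} and~\eqref{eq:time}.

For (b), let $x$ be stable. All four alarm edges equal $\frac{23}2$, so $\tau=1$ in both machines. The two solutions of $\K$ then determine the values of all nodes, and hence of all edges. Conversely, take two solutions with $\tau=1$ and extend them to solutions of the network with $\alpha=\alpha'=\frac{23}2$. Give the rulers their nominal values, and the other edges the values found in the proof of Lemma~\ref{lem:intact}. These values are nonnegative. Each edge equals the minimum of the residuals of the agents it owns, and each agent is owned by an edge. So the point is feasible, and it is stable by Observation~\ref{obs:own}.

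It remains to check the shape of the market. It has $O(|\K|)$ edges. By inspection, every edge has two or three agents, every agent lies in at most four edges, and two edges share at most one agent. We colour the agents with $1,2,3$ so that the agents of each edge get distinct colours.

All cap agents get colour $3$. The gate agent of $w_{g,0}$ gets colour $1$, and that of $t_g$ gets colour $2$. The agent owned by $a_j$ that is not a cap agent gets colour $1$ if $j$ is odd, and colour $2$ if $j$ is even. The agent owned by $\alpha$ gets colour $3$. The three agents of each halving or doubling block get three different colours. So far no edge has two agents of the same colour.

The uncoloured agents are the link agents and the agents of flips. They form paths, and along each path consecutive agents must get different colours. The further constraints come from edges that also contain a coloured agent: the two ends of a wire, the taps, the lent edges, $\alpha'$, and the inputs and outputs of halving and doubling blocks. Each such edge has at most three agents, so we can colour its uncoloured agents with the colours it is missing. By the spacing of taps and flips, these choices do not interfere, and consecutive choices on a path are separated by at least two uncoloured agents. A path with prescribed colours at its ends and at least one interior vertex can be properly coloured with three colours. This completes the colouring.

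Finally, add to each edge of size two a new private agent of the missing colour, with capacity $16$. An edge is dominated at this agent only if it has value $16$, in which case it is dominated at all its agents. So the stable points and the sets $S_\ell$ do not change.
\end{proof}

\subsection{Proofs of the Main Theorems}

Consider the market of Proposition~\ref{prop:embed} and any run. Let $\ell$ be its last edge, and choose $\mu$ with $\ell\notin E_\mu$. By (b) and (c), no stable point has $x_\ell=0$. So Lemma~\ref{lem:run} gives a repair path for $\ell$ that ends at the output and has at most as many segments as the run has iterations. By (a), (b) and (c),
\begin{equation}\label{eq:sweep}
\text{$\val_\mu$ maps this path to a continuous path of solutions of $\K$ from $\tau=0$ to $\tau=1$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Let $\K$ be an acyclic circuit of size $O(N)$ that computes $\Delta^N(\tau)$ by $N$ applications of $\Delta$. It has exactly one solution with $\tau=1$, and all values in this solution are $0$ or $1$. By (b), the market has exactly one stable point, which can be computed in linear time.

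By~\eqref{eq:sweep}, along the repair path $\tau$ passes successively through the values $j2^{-N}$ for $j=0,1,\dots,2^N$. At these points the output gate of $\K$ alternates between $0$ and $1$, by~\eqref{eq:tent}. Its value is an affine function of $x$. By Observation~\ref{obs:zigzag}, the run has at least $2^N$ iterations. Since $m=O(N)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pspace}]
Given $S$ and $P$, define a map $f$ on the triples $(y,\pm,k)$ with $y\in\{0,1\}^p$ and $0\le k<2^p$, as follows.
\begin{itemize}
\item If $y$ has an outgoing arc, then $(y,+,0)\mapsto(S(y),+,0)$.
\item If $y$ has no outgoing arc, then $(y,+,k)\mapsto(y,+,k+1)$ for $k<2^p-1$, and $(y,+,2^p-1)\mapsto(y,-,0)$.
\item If $y$ has an incoming arc, then $(y,-,0)\mapsto(P(y),-,0)$. Otherwise $(y,-,0)\mapsto(y,+,0)$.
\item All other triples are fixed.
\end{itemize}
Thus $f$ walks forward along each maximal path, waits at its end, and walks back. It rotates each cycle of the digraph in both directions. So $f$ is a permutation of $\{0,1\}^{2p+1}$, and both $f$ and $f^{-1}$ have Boolean circuits of polynomial size.

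Let $y_0=(0^p,+,0)$. The path from $0^p$ has $L$ arcs, where $1\le L<2^p$. If $y^*$ is its last vertex, then $f^{2^p}(y_0)=(y^*,+,2^p-L)$.

Apply Lemma~\ref{lem:compute} with $N=p$, and apply Proposition~\ref{prop:embed} to the resulting circuit. A stable point can be computed in polynomial time, by Lemma~\ref{lem:compute}(ii) and Proposition~\ref{prop:embed}(b). The last edge of a run determines $\mu$. By~\eqref{eq:sweep} and Lemma~\ref{lem:compute}(i), the output $x$ of the run has $Y=f^{2^p}(y_0)$ in $\val_\mu(x)$. This reveals $y^*$.
\end{proof}

\section{Conclusions and Future Work}

The choices that make Scarf's algorithm polynomial on stable marriages cannot do so on three-sided markets, on markets with couples, or on totally unimodular systems with capacities. The obstruction is independent of the difficulty of finding a solution. It comes from the fact that the algorithm leaves only one edge undominated at the end of its path. A method that raises upper bounds on all edges simultaneously is not subject to it: if $x^*$ is stable, raising the bounds along the segment from $0$ to $x^*$ reaches $x^*$ in one step.

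Two cases are not covered by our arguments. The first is that of unimodular hypergraphs with \emph{unit} capacities. There the support of an integral solution consists of disjoint edges, so a lower bound for all runs would have to control degenerate pivots. We do not know whether short runs always exist in that setting, although they cannot always be found efficiently unless PPAD is tractable~\cite{csaji26}. The second is that of reformulations that use non-consistent matrices or auxiliary columns.

Finally, our markets are far from random. Explaining the good experimental behaviour of Scarf's algorithm on markets with couples~\cite{bfi} will require an assumption on the preferences, since no choice of implementation suffices.

\end{document}
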